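\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
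\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\scri}{\mathscr{I}^{+}}
\newcommand{\hs}{\hat{s}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\fl}{[[\lambda]]}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Loc}{Loc}

\title[The de Sitter vacuum to all orders]{The de Sitter vacuum to all orders\\ for quantum gravity and Yang--Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Euclidean vacuum of free gravitons and gauge fields on global de Sitter space extends to the interacting theories, at every order of renormalized perturbation theory and without breaking de Sitter symmetry. For Einstein gravity, the BRST constraint has exactly one solution in the smooth Fock space up to normalization and gauge, and this solution is de Sitter invariant. For Yang--Mills theory we obtain a positive, invariant Hadamard state on the gauge-invariant fields. The proof needs no invariant ghost propagator. It rests on the vanishing of the first cohomology of $\mathfrak{so}(1,4)$ with coefficients in the smooth Fock space.
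\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Free gravitons on de Sitter space $dS^4$ have a distinguished state, the \emph{Euclidean} or \emph{Bunch--Davies vacuum}. It comes from the four-sphere by Wick rotation \cite{A86}, and on gauge-invariant observables it is de Sitter invariant \cite{Hi,HMM1,Mor,KPS}. G\'erard and Wrochna \cite{GW} made the Wick rotation rigorous by means of Calder\'on projectors; see \cite{G,GMW} for Hadamard states on other backgrounds. They also showed that the Killing fields leave a trace in the gauge-fixed theory. The Euclidean covariances are negative on a six-dimensional space of pure gauge Cauchy data, and the corrected covariances of \cite{GW} are invariant only under $O(4)$. Maxwell fields behave in the same way.

The main reason to study this state is to use it as the starting point of perturbation theory. It has long been disputed whether an invariant vacuum still exists once interactions are present, or whether infrared gravitons necessarily break the symmetry \cite{TW,MTW1,MTW2}. For massive scalar fields, Hollands \cite{H13} and Marolf--Morrison \cite{MM} constructed an invariant state to all orders by analyzing Feynman integrals on the sphere. For gauge fields and gravity there are physical arguments in favour of invariance \cite{FH,TU,GH,GHL}, but to our knowledge no proof. There are two obstacles.

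First, the ghosts have zero modes on the sphere, so no invariant ghost two-point function solves the field equation. Second, the Cauchy surfaces are compact, and the same zero modes impose constraints on states. The usual deformation of states in BRST theory \cite{DF} works when the free BRST cohomology sits in ghost number zero, which is false here. In gravity this is the \emph{quantum linearization instability} of Moncrief \cite{Mon} and Higuchi \cite{Hi}: at the first non-trivial order, the constraints require the state to be de Sitter invariant. The Euclidean vacuum passes this test, but every further order imposes new conditions.

\medskip

In this paper we show that all these conditions can be met. We work in causal perturbation theory, with formal power series in a coupling constant $\lambda$. The ultraviolet input is the standard one: covariant time-ordered products with an anomaly-free BRST Ward identity. It is stated as (T1)--(T3) in Subsect.~\ref{ss:ren}, and we take it from \cite{H08} for Yang--Mills theory and from \cite{BFR} for Einstein gravity.

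We represent the gauge-fixed interacting fields on $\cD\fl$, where $\cD$ is a Fock space of vectors with finitely many particles and smooth wave functions. Its vacuum $\Omega_0$ is the Euclidean vacuum for all physical modes. On $\cD\fl$ act the interacting BRST charge $Q$ and the interacting de Sitter generators $J_X$, $X\in\fg=\mathfrak{so}(1,4)$.

\begin{theorem}[cf.~Thm.~\ref{thm:vac}]\label{main1}
Consider gravitons, vector gauge fields, Dirac fields and scalar fields with $m^2>0$ on $dS^4$, with any interaction satisfying \emph{(T1)--(T3)}. There is a vector $\Omega=\Omega_0+O(\lambda)\in\cD\fl$ of ghost number zero such that
\[
Q\Omega=0,\qquad J_X\Omega\in\Ran Q\quad\hbox{for all }X\in\fg .
\]
Every solution of ghost number zero is of the form $z\Omega+Q\eta$ with $z\in\cc\fl$.
\end{theorem}

For gravity, the first equation is the BRST form of the Hamiltonian and momentum constraints, and it determines $\Omega$ on its own.

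\begin{theorem}[cf.~Thm.~\ref{thm:grav}, Cor.~\ref{cor:scal}]\label{main2}
In perturbative Einstein gravity on $dS^4$, the cohomology of $Q$ on $\cD\fl$ in ghost number zero is the free $\cc\fl$-module generated by $\Omega$. Thus the Euclidean vacuum extends to all orders, no other state of the smooth graviton Fock space does, and the extension is unique and de Sitter invariant. The BRST invariant expectation values of local curvature scalars in $\Omega$ are finite and constant in spacetime at every order.
\end{theorem}

Yang--Mills theory has an algebra of local observables, and there we obtain a state in the usual sense.

\begin{theorem}[cf.~Thm.~\ref{thm:ym}]\label{main3}
Perturbative Yang--Mills theory on $dS^4$ with any compact gauge group has a positive, de Sitter invariant Hadamard state on its gauge-invariant local fields. The same holds for anomaly-free, power-counting renormalizable couplings to Dirac fields and to scalar fields with $m^2>0$.
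\end{theorem}

The proofs estimate no Feynman integral. We regard the interaction as a deformation of the joint action of $Q$ and $\fg$. The obstructions to deforming an invariant vector lie in a first cohomology group, as in the rigidity theory of Nijenhuis and Richardson \cite{NR}. The main step is Thm.~\ref{thm:van}, which states that
\[
H^1(\fg;\cF)=0
\]
for the smooth Fock space $\cF$ of physical particles. The first cohomology of \emph{unitary} representations is classical \cite{De}, but it does not suffice here, because Wick polynomials can only be applied repeatedly to smooth wave functions. We solve the cocycle equation near a point of future infinity by integrating along dilations, which is reminiscent of the Poincar\'e patch formulas of \cite{HMM2}. We then show that the local solutions glue. Only field strengths enter this argument, so the growth of gauge-fixed propagators plays no role. The ghost zero modes are kept throughout, and produce one further group of obstructions that we show to be zero.

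Let us state the limits of these results. All statements concern formal power series. Invariance holds modulo $\Ran Q$, so it is compatible with non-invariance and secular growth of gauge-dependent correlators. We do not prove that other states relax to $\Omega$, and we do not treat the non-normalizable states obtained by group averaging \cite{Hi,MY}. Massless minimally coupled scalars are excluded, since they have no invariant vacuum even without interaction \cite{A85}.

\subsection{Plan of the paper}
Sect.~\ref{s:free} constructs $\cD$ and computes the free BRST cohomology. Sect.~\ref{s:int} states the renormalization conditions and constructs $Q$ and $J_X$. Sect.~\ref{s:coh} proves the vanishing theorem, and Sect.~\ref{s:vac} deduces Thm.~\ref{main1}. Sects.~\ref{s:grav} and \ref{s:ym} treat gravity and Yang--Mills theory. Appendix \ref{s:app} contains the proofs of three analytic lemmas.

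\subsection{Notation}
We write $M=dS^4=\rr_t\times\bS^3$, with metric $\mathbf{g}$ of unit radius, and $\Sigma=\{t=0\}$. The group $\sG=\mathrm{Spin}_0(1,4)$ has Lie algebra $\fg=\mathfrak{r}\oplus\mathfrak{b}$, where the rotations $\mathfrak{r}$ are tangent to $\Sigma$ and the boosts $\mathfrak{b}$ are normal to it. The rotations generate $\sG_\Sigma=SU(2)\times SU(2)$, whose irreducible representations $(j,j')$ we call \emph{types}.

Commutators and symmetric powers are graded. Tensor products of the nuclear Fr\'echet spaces below are completed. Upper indices on graded spaces denote ghost number. We write $H^p(\fg;\cdot)$ for Lie algebra cohomology, and recall that $H^1(\fg;\cc)=H^2(\fg;\cc)=0$.

\section{Free fields}\label{s:free}

\subsection{The linear BRST complex}

\subsubsection{Gauge multiplets}
A \emph{gauge multiplet} is given by two bundles $V_1,V_2$ with non-degenerate fibre forms, a first order operator $K$ from $V_1$ to $V_2$ with formal adjoint $K^\star$, and normally hyperbolic operators $D_1=K^\star K$ and $D_2$ with $D_2K=KD_1$. We use two kinds.
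\begin{itemize}
\item \emph{Vector}: $V_1$ is the trivial line bundle, $V_2=T^*M$, $K=d$, and $D_1,D_2$ are the Hodge d'Alembertians.
\item \emph{Graviton}: $V_1=T^*M$, $V_2=\otimes^2_{\rm s}T^*M$, $Kw=I\nabla_{(a}w_{b)}$ with $I$ the trace reversal, and $D_2$ is the linearized Einstein operator in de Donder gauge, as in \cite[Sect.~2]{GW}.
\end{itemize}
In both cases the principal symbol of $K$ is injective. The kernel of $K$ consists of the constants, resp.~the Killing fields.

The fields of a multiplet are the potential $h$, which solves $D_2h=0$, and the ghosts $c,\bar c$, which have ghost numbers $1,-1$ and lie in $\Ker D_1$. They are Hermitian. After eliminating the auxiliary field, the free BRST derivation is
\[
s_0h=\ii Kc,\qquad s_0c=0,\qquad s_0\bar c=K^\star h .
\]
The phases are chosen so that $(s_0A)^*=-(-1)^{|A|}s_0(A^*)$, as for the commutator with an odd Hermitian operator. We call a map with this property \emph{real}.

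Our free theory consists of finitely many gauge multiplets and \emph{matter fields}. The latter are scalar fields with $m^2>0$ (including any curvature coupling) and Dirac fields with real mass, and $s_0$ vanishes on them. We let $\fz$ be the direct sum of the spaces $\Ker K$, and set $\nu=\dim\fz$.

\subsubsection{Linear observables}
A field smeared with a test section $f$ depends only on the solution $Gf$, where $G$ is the causal propagator. The smeared fields are therefore labelled by a graded Fr\'echet space $S$ of smooth solutions. We denote them by $\phi(u)$, $u\in S$, so that
\[
[\phi(u),\phi(v)]=\sigma(u,v),\qquad \phi(u)^*=\phi(u^*),
\]
with $\sigma$ non-degenerate. The differential $s_0$ and the Lie derivatives $\delta_X$, $X\in\fg$, act on $S$, commute with each other and preserve $\sigma$ infinitesimally. For one multiplet, $(S,s_0)$ is up to non-zero constants the complex
\[
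\Ker D_1\xrightarrow{\ K\ }\Ker D_2\xrightarrow{\ K^\star}\Ker D_1
\]
in ghost numbers $-1,0,1$. In particular $H^{-1}(S)=\fz$.

\subsection{The Euclidean splitting}
For a vector multiplet, resp.~a graviton, we call a type \emph{physical} if $|j-j'|=1$, resp.~$|j-j'|=2$. These types do not occur in $\Ker D_1$. We call a type \emph{low} if it occurs in $\Ker K$, and a \emph{gauge} type if it is neither physical nor low. Counting all matter modes as physical, we get a $\sigma$-orthogonal decomposition into $*$-invariant subcomplexes
\[
S=\cH\oplus S_{\rm lo}\oplus S_{\rm ga},\qquad \dim S_{\rm lo}<\infty .
\]
Let $\Ker^\pm D_k$ be the space of solutions whose Cauchy data on $\Sigma$ are, after Wick rotation, those of a smooth solution on the upper or lower closed hemisphere of $\bS^4$. These spaces are preserved by $\fg$, $K$ and $K^\star$, and are exchanged by complex conjugation. They are isotropic by Green's formula. We use the following results of \cite[Sects.~2, 4--7 and App.~B]{GW}.

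\begin{proposition}\label{prop:GW}
For each gauge multiplet:
\begin{enumerate}
\item $\cH$ consists of the solutions whose Cauchy data are co-closed one-forms, resp.~transverse traceless tensors, on $\Sigma$. The inclusion induces $\cH\cong H^0(S)$, and each class is represented by some $Gf$ with $K^\star f=0$.
\item $\Ker D_2=\Ker^+D_2\oplus\Ker^-D_2$, with continuous projections $u\mapsto u^\pm$ (the Calder\'on projectors). The same holds for $D_1$ on the complement of the low types.
\item With suitable labelling of the hemispheres, the two-point function $\sigma((Gf)^-,(Gf')^+)$ of $D_2$ is Hadamard, i.e.~its primed wavefront set lies in $\cN^+\times\cN^+$, where $\cN^+$ is the future light cone. Moreover $\sigma(u^*,u)>0$ for $0\neq u\in\cH^+$.
\end{enumerate}
\end{proposition}

For matter fields we use the Bunch--Davies splitting, which is invariant, Hadamard and positive \cite{A85,AL}. We thus have $\cH=\cH^+\oplus\cH^-$ and $S_{\rm ga}=S_{\rm ga}^+\oplus S_{\rm ga}^-$. The identification with $H^0(S)$ makes $\cH$ a $\fg$-module, and $\cH^\pm$ are submodules because $\Ker^\pm D_2$ are invariant.

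The ghost two-point function on the gauge types is also Hadamard. Indeed, applying $K$ to either of its variables gives, modulo a smooth kernel, a derivative of the two-point function of $D_2$, and $K$ has injective symbol.

\begin{lemma}\label{lem:contr}
The complexes $S_{\rm ga}^\pm$ have continuous contracting homotopies.
\end{lemma}

\begin{proof}
They are direct summands of $S_{\rm ga}$, so it suffices to treat $S_{\rm ga}$. There $K$ is injective, and $\Ran K=\Ker K^\star$ is closed by Prop.~\ref{prop:GW}. The open mapping theorem gives $\|w\|_{L^2}\leq C\|Kw\|_{H^m}$ on Cauchy data, for some $m$. The Moore--Penrose inverse of $K$ on the type $(j,j')$ therefore has norm $O((1+j+j')^m)$. These inverses define a continuous left inverse $k$ of $K$, and the transpose $k'$ of $k$ is a continuous right inverse of $K^\star$. The maps $k(1-k'K^\star)$ on $S^0_{\rm ga}$ and $k'$ on $S^1_{\rm ga}$ form the homotopy.
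\end{proof}

\subsection{The zero modes}
The complex $S_{\rm lo}$ has $H^{-1}=\fz$, $H^0=0$ and, by duality, $H^1\cong\fz^*$. We identify $\fz^*$ with a $*$-invariant complement of $\Ran s_0$ in $S^1_{\rm lo}$. Let $X_a$ be a real basis of $\fz$, and let $\theta^a$ be the basis of $\fz^*$ for which
\begin{equation}\label{eq:czero}
c(f)=\sum_a (f|X_a)\,\theta^a\quad\hbox{modulo }\Ran s_0 .
\end{equation}
The form $\sigma$ is non-degenerate on $\fz\oplus\fz^*$. Its orthogonal complement $S_{\rm ac}$ in $S_{\rm lo}$ is a finite-dimensional, acyclic, $*$-invariant subcomplex.

To split $S_{\rm ac}$ compatibly with $s_0$ and $*$, we adjoin an orthogonal copy $S_{\rm ac}'$ on which $\fg$ acts trivially. These auxiliary variables will not interact. We set
\[
S_{\rm ac}^\pm=\{u\pm\ii u':u\in S_{\rm ac}\},\qquad C^\pm=S_{\rm ga}^\pm\oplus S_{\rm ac}^\pm,
\]
\[
S^+=\cH^+\oplus C^+\oplus\fz^*,\qquad S^-=\cH^-\oplus C^-\oplus\fz .
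\]
Then $S^\pm$ are complementary isotropic subcomplexes of $\hat S=S\oplus S_{\rm ac}'$. The complexes $C^\pm$ are continuously contractible, and $(\cH^+)^*=\cH^-$, $(C^+)^*=C^-$. The two-point function $\Lambda(f,f')=\sigma((Gf)^-,(Gf')^+)$ of this splitting is Hadamard, since the low types contribute a smooth kernel. It is invariant under $s_0$, but in general not under $\fg$.

\subsection{The smooth Fock space}
We define the algebraic direct sums
\[
\cD=\bigoplus_{n\geq0}\Sym^nS^+,\qquad \cF=\bigoplus_{n\geq0}\Sym^n\cH^+,\qquad \Omega_0=1 .
\]
On $\cD$, the field $\phi(u)$ acts by multiplication if $u\in S^+$ and by contraction if $u\in S^-$. We denote by $\End\cD$ the operators that map each summand continuously into a finite sum of summands. Let $\iota:\cF\otimes\bigwedge\fz^*\to\cD$ be the inclusion, and let $\Pi$ be the projection that kills all vectors containing a factor from $C^+$.

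We equip $\cD$ with the product of the Fock form on $\Sym(\cH^+\oplus C^+)$ and the Berezin integral on $\bigwedge\fz^*$. Explicitly, $\langle\Psi,\Psi'\rangle$ is the coefficient of $\theta^1\cdots\theta^\nu$ in $\Psi^*\Psi'$, where $\Psi$ is viewed as a multiplication operator. This coefficient vanishes on the range of $\phi(u)$ for $u\in\cH^+\oplus C^+\oplus\fz$. It follows that $\phi(u^*)$ is adjoint to $\phi(u)$ for all $u\in\hat S$. After multiplication by a constant phase, the form is Hermitian. It pairs $\cD^j$ with $\cD^{\nu-j}$.

Let $\cW$ be the on-shell algebra of Wick polynomials \cite{BF,HW1}. It is spanned by the products ${:}\phi^{\otimes n}{:}(\tau)$, normal ordered with respect to $\Lambda$, where $\tau\in\mathcal{E}'(M^n)$ and $\WF(\tau)$ contains no point whose covectors all lie in the closed future cone, or all in the closed past cone. The next lemma, proved in \ref{app:wick}, is a variant of the invariance of the microlocal domain of \cite{BF}.

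\begin{lemma}\label{lem:wick}
The action of the fields extends to a $*$-representation $\cW\to\End\cD$. For $\Psi,\Psi'\in\cD$ the kernels $\langle\Psi,{:}\phi(x_1)\cdots\phi(x_n){:}\,\Psi'\rangle$ are smooth.
\end{lemma}

As in \cite{HR}, we call a functional on $\cW$ with smooth normal ordered kernels \emph{Hadamard}.

\begin{lemma}\label{lem:schur}
An element of $\End\cD$ that commutes with all $\phi(u)$, $u\in\hat S$, is a scalar. The same holds on $\cF$ and on $\cF\otimes\bigwedge\fz^*$, with the corresponding fields.
\end{lemma}

\begin{proof}
The image of $\Omega_0$ is killed by all contractions, so it is a multiple of $\Omega_0$. The claim follows by applying creation operators and using continuity.
\end{proof}

\subsection{The free charges}
Let $Q_0$ be the extension of $s_0|_{S^+}$ to a derivation of $\cD$. It is Hermitian, $Q_0^2=0$, and $[Q_0,A]=s_0A$ for $A\in\cW$.

To implement $\delta_X$, let $\pi$ be the projection of $\hat S$ onto $\cH\oplus S_{\rm ga}$. The operator $\pi\delta_X\pi$ preserves $S^\pm$, so it is implemented by its second quantization. The remainder has finite rank, so it is implemented by a quadratic polynomial in the fields. This gives anti-Hermitian operators $J^0_X\in\End\cD$ with $[J_X^0,A]=\delta_XA$.

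By Lemma \ref{lem:schur}, the operators $[J^0_X,Q_0]$ and $[J^0_X,J^0_{X'}]-J^0_{[X,X']}$ are scalars. The first has ghost number one, hence vanishes. The second is a $2$-cocycle on $\fg$. We can therefore add constants to the $J^0_X$, in a unique way, so that they form a representation. They remain anti-Hermitian because $\fg=[\fg,\fg]$.

\begin{proposition}\label{prop:free}
The maps $\iota$ and $\Pi$ induce an isomorphism of $\fg$-modules
\[
H^j(\cD,Q_0)\cong\cF\otimes\textstyle\bigwedge^j\fz^* .
\]
In particular the cohomology vanishes for $j<0$. An operator $A$ commuting with $Q_0$ induces $\Pi A\iota$.
\end{proposition}

\begin{proof}
Extend the contracting homotopy of $C^+$ to a derivation of $\cD$. Its commutator with $Q_0$ counts the factors from $C^+$, so $\Ker\Pi$ is acyclic, while $Q_0=0$ on $\Ran\iota$. The action induced by $J^0_X$ and the natural action of $X$ have the same commutators with the fields on $\cF\otimes\bigwedge\fz^*$. By Lemma \ref{lem:schur} they differ by a character of $\fg$, which is zero.
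\end{proof}

\section{Interacting fields}\label{s:int}

\subsection{Renormalization conditions}\label{ss:ren}
Let $\Loc$ be the space of local functionals $\sum\int f_i\cO_i$, where the $f_i$ are test functions and the $\cO_i$ are polynomials in the jets of the fields, auxiliary fields and antifields. We identify expressions related by integration by parts. Forming time-ordered products, and then imposing the free field equations and setting the antifields to zero, gives graded symmetric maps $T_n:\Loc^{\otimes n}\to\cW$. For even $F$ we set
\[
\cS(F)=\sum_{n\geq0}\frac{\ii^n}{n!}T_n(F,\dots,F).
\]
Odd arguments are handled with auxiliary Grassmann parameters, and primes denote derivatives with respect to $F$. We use the following properties.

\begin{itemize}
\item[(T1)] \emph{Time ordering.} The $T_n$ are $\sG$-equivariant and preserve ghost number, and $T_1$ is Wick ordering by the Hadamard parametrix. Hadamard functionals of products of $T_n$'s are distributions in the test functions. One has $\cS(F)^*=\cS(F^*)^{-1}$, and
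\[
\cS(F_1+F+F_2)=\cS(F_1+F)\,\cS(F)^{-1}\,\cS(F+F_2)
\]
if $\supp F_1$ does not meet the past of $\supp F_2$.

\item[(T2)] \emph{Anomalous Ward identity.} With $\Delta(F)=s_0F+\frac12(F,F)+\sa(F)$, where $(\cdot,\cdot)$ is the antibracket and $\sa$ the anomaly,
\[
s_0\cS(F)=\cS'(F)[\Delta(F)],\qquad \Delta'(F)[\Delta(F)]=0 .
\]
The Taylor coefficients $\Loc^{\otimes n}\to\Loc$ of $\Delta$ are real and $\sG$-equivariant, raise ghost number by one, and are supported in the intersection of the supports of their arguments. The coefficients $\sa_n$ of $\sa$ vanish if one argument is linear in the fields, and $\sa_1$ lowers the polynomial degree.

\item[(T3)] \emph{Quantum master equation.} The interaction is given by Hermitian, $\sG$-invariant local densities $L_k$ of ghost number zero. For $\chi\in C_0^\infty(M;\rr)$ and $V_\chi=\sum_{k\geq1}\lambda^k\int\chi^kL_k$, the functional $\Delta(V_\chi)$ is supported in $\supp d\chi$.
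\end{itemize}

For (T1) see \cite{HW1,HW2,H08}, and for (T2) see \cite{H08,FR,Fr} and \cite[Thm.~11]{TT}. Property (T3) says that the gauge symmetry has no anomaly. It is established in \cite{H08} for Yang--Mills theory. For four-dimensional Einstein gravity it is obtained in \cite{BFR} from the absence of gravitational anomalies \cite{BDK,BBH}. None of these properties refers to a state.

\subsection{The interacting charges}
Fix a slab $N=\{|t|<t_0\}$ and a cutoff $\chi$ equal to $1$ near $\overline{N}$, and write $V=V_\chi$. The interacting fields are
\[
\cR(F)=-\ii\,\cS(V)^{-1}\cS'(V)[F]=T_1(F)+O(\lambda).
\]
By (T1), $\cR(F)^*=\cR(F^*)$, and fields with spacelike separated supports commute. For $F\in\Loc(N)$, i.e.~$F$ supported in $N$, we define the quantum BRST differential
\[
\hs F=\Delta'(V)[F]=s_0F+\sa_1(F)+O(\lambda).
\]
It is real and, by the support property, independent of $\chi$.

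\begin{lemma}\label{lem:hs}
One has $\hs^2=0$ and $[\delta_X,\hs]=0$.
\end{lemma}

\begin{proof}
Differentiating the second identity of (T2) shows that $\hs^2F=\pm\Delta''(V)[F,\Delta(V)]$. Equivariance gives $[\delta_X,\hs]F=\Delta''(V)[\delta_XV,F]$. Both expressions vanish, because $\Delta(V)$ and $\delta_XV$ are supported in $\supp d\chi$, which is disjoint from $N$.
\end{proof}

Integrating by parts, we can write $\hs\int f\cO=\int f\,\hs\cO$. This defines a differential on local fields which is $\sG$-equivariant and commutes with derivatives. For the auxiliary variables $u\in S_{\rm ac}'$ we set $\cR(u)=\phi(u)$ and $\hs u=s_0u$, and we count them among the elements of $\Loc(N)$.

\begin{proposition}\label{prop:charges}
There are unique $Q=Q_0+O(\lambda)$ and $J_X=J^0_X+O(\lambda)$ in $(\End\cD)\fl$, of ghost numbers $1$ and $0$, such that $J$ is a representation of $\fg$ and
\begin{equation}\label{eq:impl}
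[Q,\cR(F)]=\cR(\hs F),\qquad [J_X,\cR(F)]=\cR(\delta_XF),\qquad F\in\Loc(N).
\end{equation}
They satisfy
\[
Q^2=0,\qquad [J_X,Q]=0,\qquad Q^*=Q,\qquad J_X^*=-J_X .
\]
A change of $\chi$ conjugates $\cR|_{\Loc(N)}$, $Q$ and $J_X$ by one unitary $U=1+O(\lambda)\in\cW\fl$.
\end{proposition}

\begin{proof}
Let $F_\pm$ be supported in the future, resp.~the past, of $N$. Causal factorization gives
\begin{equation}\label{eq:conj}
\cR_{V+F_++F_-}(F)=U^{-1}\cR_V(F)U,\qquad U=\cS(V)^{-1}\cS(V+F_-).
\end{equation}
Let $\delta$ be either $\delta_X$ or $s_0$ multiplied by an odd parameter. Then $\delta\cS(F)=\cS'(F)[\Delta_\delta(F)]$, where $\Delta_\delta$ is $\delta_X$, resp.~$\Delta$ multiplied by that parameter. Since $\Delta_\delta(V)$ is supported in $\supp d\chi$, it is a sum $F_++F_-$ as above, with $F_\pm=O(\lambda)$. By the chain rule and \eqref{eq:conj},
\begin{align*}
\delta\cR(F)&=\frac{d}{d\epsilon}\cR_{V+\epsilon\Delta_\delta(V)}(F)\Big|_{\epsilon=0}+\cR(\Delta_\delta'(V)[F])\\
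&=-[\ii\cR(F_-),\cR(F)]+\cR(\Delta_\delta'(V)[F]).
\end{align*}
Adding the corresponding term $\ii\cR(F_-)$ to $Q_0$ and $J^0_X$ therefore gives \eqref{eq:impl}. This includes the auxiliary variables, which commute with $\cW$.

A series that commutes with all $\cR(F)$, $F\in\Loc(N)$, is scalar. Indeed, its leading coefficient commutes with all $\phi(u)$, so it is scalar by Lemma \ref{lem:schur}; subtract it and iterate. By Lemma \ref{lem:hs} this applies to $Q^2$, $[J_X,Q]$ and $Q^*-Q$, which vanish because their ghost number is not zero. It also applies to $[J_X,J_{X'}]-J_{[X,X']}$ and $J_X^*+J_X$, and we normalize $J_X$ as we did $J_X^0$. The same argument gives uniqueness. The last claim follows from \eqref{eq:conj} and uniqueness.
\end{proof}

\section{Cohomology of the de Sitter algebra}\label{s:coh}

This section concerns the free theory only. Its purpose is to prove the following theorem.

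\begin{theorem}\label{thm:van}
For every $n\geq1$,
\[
H^0(\fg;\cH^{\otimes n})=0,\qquad H^0(\fg;\cH^{\otimes n}\otimes\fg^*)=0,\qquad H^1(\fg;\cH^{\otimes n})=0 .
\]
Consequently $H^0(\fg;\cF)=\cc\Omega_0$, $H^0(\fg;\cF\otimes\fg^*)=0$ and $H^1(\fg;\cF)=0$.
\end{theorem}

The second statement follows from the first, since $\Sym^n\cH^+$ is a direct summand of the $\fg$-module $\cH^{\otimes n}$.

\subsection{Field strengths}
For $U\subset M$ open, let $\cV(U)$ be the space of smooth solutions on $U$ of the following system. It contains the matter field equations, the Maxwell equations for a two-form for each vector multiplet, and, for each graviton, the equation $\nabla^aW_{abcd}=0$ for a tensor $W$ with the symmetries of the Weyl tensor.

\begin{lemma}\label{lem:fs}
The field strength $dh$ and the linearized Weyl tensor define an isomorphism of Fr\'echet $\fg$-modules $\cH\cong\cV(M)$.
\end{lemma}

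The proof is in \ref{app:fs}. We set $\cV_n(U)=\cV(U)^{\otimes n}$. This is the space of smooth sections over $U^n$ that solve the system in each variable. By well-posedness of the Cauchy problem, restriction from $M$ to $M_{t_1}=\{t>t_1\}$ is an isomorphism on $\cV_n$ for every $t_1$.

\subsection{The local problem}
Let $\scri\cong\bS^3$ be future infinity. The \emph{shadow} of $y\in M$ is the closed ball in $\scri$ formed by the end points of future causal curves from $y$. Its diameter tends to zero uniformly as $t(y)\to+\infty$.

For an open round ball $B\subset\scri$ with $\overline B\neq\scri$, let $O_B$ be the set of points whose shadow lies in $B$. There are Poincar\'e coordinates $\eta<0$, $x\in\rr^3$ such that
\[
\mathbf{g}=\eta^{-2}(-d\eta^2+dx^2),\qquad O_B=\{|x|+|\eta|<r\}.
\]
The isometries $\rho_s(\eta,x)=(\e^{-s}\eta,\e^{-s}x)$, $s\geq0$, map $O_B$ into itself. Let $Y\in\fg$ be their generator. Then $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, where $\mathrm{ad}\,Y=w$ on $\fg_w$. Here $\fg_0=\rr Y\oplus\mathfrak{so}(3)$, with $\mathfrak{so}(3)$ the rotations about $x=0$, and $\fg_{-1}=[\mathfrak{so}(3),\fg_{-1}]$. The next lemma is proved in \ref{app:decay}.

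\begin{lemma}\label{lem:decay}
There is $\gamma>0$ such that, for $n\geq1$ and $R\in\mathfrak{so}(3)$, the families
\[
\{\e^{\gamma s}\rho_s^*\}_{s\geq0},\qquad \{\e^{(1+\gamma)s}\rho_s^*\delta_R\}_{s\geq0}
\]
are equicontinuous on $\cV_n(O_B)$.
\end{lemma}

\begin{lemma}\label{lem:local}
Let $n\geq1$.
\begin{enumerate}
\item $\delta_Y$ is bijective on $\cV_n(O_B)$.
\item Every $\fg_0$-equivariant linear map $b:\fg\to\cV_n(O_B)$ vanishes.
\item For every $1$-cocycle $b:\fg\to\cV_n(O_B)$ there is a unique $\psi\in\cV_n(O_B)$ with $b(X)=\delta_X\psi$ for all $X\in\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:decay}, the inverse is $-\int_0^\infty\rho_s^*\,ds$.

(2) If $X\in\fg_w$, then $\delta_Yb(X)=wb(X)$, so $\rho_s^*b(X)=\e^{ws}b(X)$. For $w=0,1$ the first estimate gives $b(X)=0$. For $w=-1$ and $R\in\mathfrak{so}(3)$, the second gives
\[
\e^{-s}b([R,X])=\rho_s^*\delta_Rb(X)=O(\e^{-(1+\gamma)s}).
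\]
Hence $b([R,X])=0$, and these brackets span $\fg_{-1}$.

(3) Necessarily $\psi=\delta_Y^{-1}b(Y)$. The map $b'(X)=b(X)-\delta_X\psi$ is a cocycle with $b'(Y)=0$. For $X\in\fg_0$ the cocycle identity gives $\delta_Yb'(X)=0$, so $b'|_{\fg_0}=0$. The cocycle identity now says that $b'$ is $\fg_0$-equivariant, and $b'=0$ by (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:van}}
For $p\in\scri$, let $\cP_p$ be the Poincar\'e patch of points whose shadow does not contain $p$. It is the directed union of the sets $O_B$ with $p\notin\overline B$.

Choose distinct points $p_0,\dots,p_n\in\scri$, with mutual distances larger than $3\epsilon$. For each pair $j<k$ choose $n+1$ paths from $p_j$ to $p_k$ that meet only at their end points. Take $t_1$ so large that every shadow of a point of $M_{t_1}$ has two properties. Its diameter is less than $\epsilon$, and if its distance to both $p_j$ and $p_k$ exceeds $\epsilon$, it meets at most one of the paths from $p_j$ to $p_k$. Set
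\[
U_j=\{y\in M_{t_1}:\hbox{the shadow of $y$ has distance $>\epsilon$ from $p_j$}\}\subset\cP_{p_j}.
\]
A point of $M_{t_1}$ lies outside at most one $U_j$. Therefore the $n+1$ open sets $U_j^n$ cover $M_{t_1}^n$.

An invariant element of $\cV_n(M)$ or of $\cV_n(M)\otimes\fg^*$ vanishes on every $O_B^n$, by Lemma \ref{lem:local} (1) and (2). So it vanishes on $M_{t_1}^n$, and hence on $M^n$. This proves the statements on $H^0$.

Let now $b:\fg\to\cV_n(M)$ be a cocycle, and let $\psi_B$ be its primitive on $O_B^n$. By uniqueness, the $\psi_B$ with $p\notin\overline B$ define a primitive $\psi_p\in\cV_n(\cP_p)$.

Fix $y=(y_1,\dots,y_n)$. The function $p\mapsto\psi_p(y)$ is defined on the complement of the $n$ shadows, and it is locally constant there. Indeed, if $y\in\cP_p^n$, then $y\in O_B^n$ for some $B$ with $p\notin\overline B$, and $\psi_{p'}(y)=\psi_B(y)$ for all $p'\notin\overline B$.

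If $y\in U_j^n\cap U_k^n$, one of the $n+1$ paths from $p_j$ to $p_k$ avoids all $n$ shadows. Therefore $\psi_{p_j}(y)=\psi_{p_k}(y)$. The $\psi_{p_j}$ thus glue to an element $\psi\in\cV_n(M_{t_1})$ with $\delta_X\psi=b(X)$. Its extension to $M^n$ satisfies the same identity, by uniqueness in the Cauchy problem. Hence $H^1(\fg;\cV_n(M))=0$, and Lemma \ref{lem:fs} completes the proof. \qed

\section{The interacting vacuum}\label{s:vac}

\subsection{The total complex}
We combine the two symmetries into the complex
\[
\cC^n=\bigoplus_{p+j=n}\textstyle\bigwedge^p\fg^*\otimes\cD^j,\qquad \p=d_J+(-1)^pQ=\displaystyle\sum_{k\geq0}\lambda^k\p_k ,
\]
where $d_J$ is the Chevalley--Eilenberg differential. By Prop.~\ref{prop:charges}, $\p^2=0$ on $\cC\fl$.

\begin{proposition}\label{prop:total}
There is a $\p_0$-cocycle $\Phi_0\in\cC^0$ whose component with $p=0$ is $\Omega_0$. Moreover $H^1(\cC,\p_0)=0$.
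\end{proposition}

\begin{proof}
The filtration by $p$ is finite. By Prop.~\ref{prop:free}, its spectral sequence has
\[
E_2^{p,j}=H^p\big(\fg;\cF\otimes\textstyle\bigwedge^j\fz^*\big),
\]
which vanishes for $j<0$. Hence the class of $\Omega_0$ in $E_2^{0,0}$ survives. Correcting the resulting cocycle by a coboundary gives $\Phi_0$.

In total degree one, Thm.~\ref{thm:van} gives $E_2^{1,0}=0$. The module $\fz^*$ contains a copy of $\fg^*$ for each graviton and a trivial module for each vector multiplet. So by Thm.~\ref{thm:van} again, $E_2^{0,1}$ is spanned by the vectors $\theta\Omega_0$, where
\[
\theta=\int_\Sigma c
\]
and $c$ is the ghost of a vector multiplet. It remains to show that $d_2:E_2^{0,1}\to H^2(\fg;\cF)$ is injective.

Fix one vector multiplet, with potential $h$. For $X\in\fg$ let $X^\perp$ be its normal part along $\Sigma$, and set $\alpha(X)=\int_\Sigma h(X^\perp)$. Both $\theta$ and $\alpha(X)$ are smeared Cauchy data, so they belong to $S$. On the fields, $\delta_X$ acts as $-\cL_X$. Hence
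\[
\delta_X\theta=-\int_\Sigma dc(X^\perp)=\ii s_0\alpha(X).
\]
Let $e=d\alpha$, that is, $e(X,X')=\delta_X\alpha(X')-\delta_{X'}\alpha(X)-\alpha([X,X'])$. Since $\alpha$ is $\sG_\Sigma$-equivariant and vanishes on $\mathfrak{r}$, we have $e(R,\cdot)=0$ for $R\in\mathfrak{r}$. Two boosts $X,X'$ are parallel along $\Sigma$, and $[X,X']\in\mathfrak{r}$. Therefore
\[
e(X,X')=-\int_\Sigma\big(dh(X,X')-h([X,X'])\big)=\int_\Sigma h([X,X']).
\]
Thus $e$ is non-zero and takes values in the real elements of $\cH$. Its component $e^+$ in $\cH^+$ is then non-zero as well.

The cochains with values in $\End\cD$ form a differential graded algebra that acts on $\cC$. In this algebra $\p_0(\theta+\ii\alpha)=\ii e$, so
\[
\p_0\big((\theta+\ii\alpha)\Phi_0\big)=\ii e\,\Phi_0 .
\]
This shows that $d_2[\theta\Omega_0]=\ii[e^+]$. This class lies in the direct summand of $H^2(\fg;\cF)$ given by the one-particle space of the chosen multiplet, so we only need to check that it is not zero.

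Suppose that $e^+=d\ell$ with $\ell:\fg\to\cH^+$. Averaging, we may assume that $\ell$ is $\sG_\Sigma$-equivariant. Then $\ell|_{\mathfrak b}=0$, because $\mathfrak b$ has type $(\frac12,\frac12)$, which is not physical. For $R,R'\in\mathfrak r$, equivariance gives $0=e^+(R,R')=\ell([R,R'])$, so $\ell|_{\mathfrak r}=0$. Hence $e^+=0$, a contradiction.
\end{proof}

\subsection{Existence and uniqueness}
Let $H^0(Q)$ be the cohomology of $Q$ on $\cD\fl$ in ghost number zero. For a $Q$-closed $\Psi=\sum\lambda^k\Psi_k\in\cD^0\fl$, we call $\Pi\Psi_0\in\cF$ its \emph{leading term}.

\begin{lemma}\label{lem:lead}
If a closed $\Psi\in\cD^0\fl$ has leading term zero, then $\Psi=Q\eta+\lambda\Psi'$ with $\Psi'$ closed. Moreover, multiplication by $\lambda$ is injective on $H^0(Q)$.
\end{lemma}

\begin{proof}
In the first case $\Psi_0=Q_0\eta$ by Prop.~\ref{prop:free}, which gives the claim. Next suppose that $\lambda\Psi=Q\eta$. Then $Q_0\eta_0=0$, and $\eta_0=Q_0\zeta$ because $H^{-1}(\cD,Q_0)=0$. Writing $\eta-Q\zeta=\lambda\eta'$ we get $\Psi=Q\eta'$.
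\end{proof}

\begin{theorem}\label{thm:vac}
There is $\Omega=\Omega_0+O(\lambda)\in\cD^0\fl$ with $Q\Omega=0$ and $J_X\Omega\in\Ran Q$ for all $X\in\fg$. The $\fg$-invariant part of $H^0(Q)$ is the free $\cc\fl$-module generated by $\Omega$.
\end{theorem}

\begin{proof}
We construct $\Phi=\sum\lambda^k\Phi_k\in\cC^0\fl$ with $\p\Phi=0$, starting from $\Phi_0$. Suppose that
\[
\p\sum_{k<m}\lambda^k\Phi_k=\lambda^m\Xi+O(\lambda^{m+1}).
\]
Since $\p^2=0$, we have $\p_0\Xi=0$. By Prop.~\ref{prop:total} there is $\Phi_m$ with $\p_0\Phi_m=-\Xi$, which completes the induction. Let $\Omega$ and $\Omega^{(1)}$ be the components of $\Phi$ with $p=0$ and $p=1$. Then $\p\Phi=0$ gives $Q\Omega=0$ and $J_X\Omega=Q\,\Omega^{(1)}(X)$.

Let $\Psi$ represent an invariant class. Its leading term is invariant, so it equals $z_0\Omega_0$ by Thm.~\ref{thm:van}. By Lemma \ref{lem:lead}, $\Psi=z_0\Omega+Q\eta+\lambda\Psi'$, and the class of $\Psi'$ is again invariant. Iterating gives $\Psi\in\cc\fl\Omega+\Ran Q$. Finally, no non-zero multiple of $\Omega$ is exact, by Lemma \ref{lem:lead} and $\Pi\Omega_0\neq0$.
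\end{proof}

\subsection{Expectation values}
Since the Hermitian form has ghost number $\nu$, non-zero expectation values come from operators of ghost number $\nu$.

\begin{proposition}\label{prop:exp}
Let $A$ be a polynomial in the fields $\cR(F)$, $F\in\Loc(N)$, with $[Q,A]=0$. Then:
\begin{enumerate}
\item $\langle\Omega,A\Omega\rangle=0$ if $A$ is a commutator with $Q$;
\item $\langle\Omega,[J_X,A]\Omega\rangle=0$ for all $X\in\fg$;
\item the choices of $\Omega$, $\chi$ and $N$ affect $\langle\Omega,A\Omega\rangle$ only by an invertible factor in $\rr\fl$ that does not depend on $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $Q$ is Hermitian, exact vectors are orthogonal to closed ones. This gives (1), and also (2), because $J_X$ is anti-Hermitian and $J_X\Omega$ is exact. For (3), pass to a slab contained in both given slabs to compare the charges. By Prop.~\ref{prop:charges} and Thm.~\ref{thm:vac}, the new vacuum is $zU^{-1}\Omega$ modulo exact vectors, with $z=1+O(\lambda)$. The expectation value is thus multiplied by $\bar zz$.
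\end{proof}

\section{Einstein gravity}\label{s:grav}

We now consider pure gravity with positive cosmological constant, with the metric expanded as $\mathbf{g}+\lambda Ih$. Then $\fz=\fg\otimes\cc$ and $\nu=10$. The anomaly vanishes on linear functionals, so $\hs h$ is given to first order by the action of diffeomorphisms:
\begin{equation}\label{eq:sh}
\hs h=\ii Kc+\kappa\lambda\,I\cL_cIh+O(\lambda^2),\qquad \kappa\neq0 .
\end{equation}

\subsection{Solutions of the constraints}

\begin{theorem}\label{thm:grav}
For Einstein gravity, $H^0(Q)$ is the free $\cc\fl$-module generated by $\Omega$.
\end{theorem}

\begin{proof}
We first recover the linearization stability conditions of \cite{Mon,Hi}. Write $Q=Q_0+\lambda Q_1+\cdots$. Then $Q_1$ anticommutes with $Q_0$ and induces a map
\[
\cF\to\cF\otimes\fz^*,\qquad \psi\mapsto\sum_a\theta^a\mu_a\psi ,
\]
with continuous operators $\mu_a$. The leading term of any closed vector is killed by all $\mu_a$. In particular $\mu_a\Omega_0=0$, by Thm.~\ref{thm:vac}.

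Let $u\in\cH$, and represent its class by $Gf$ with $K^\star f=0$. Write $\cR(h(f))=h(f)+\lambda A+O(\lambda^2)$. By \eqref{eq:impl} and \eqref{eq:sh},
\[
[Q_1,h(f)]+[Q_0,A]=\kappa\,T_1\big((I\cL_cIh)(f)\big).
\]
We compute the operators induced on the cohomology of $Q_0$, using Prop.~\ref{prop:free}. There is no contraction between $c$ and $h$, so the two factors on the right are compressed separately. By \eqref{eq:czero}, $c(x)$ becomes $\sum_a\theta^aX_a(x)$, and $\cL_{X_a}$ commutes with $I$. We obtain
\[
[\mu_a,\phi(u)]=-\kappa\,\phi(\delta_{X_a}u)\quad\hbox{on }\cF .
\]
By Lemma \ref{lem:schur}, $\mu_a$ differs by a scalar from $-\kappa$ times the action of $X_a$ on $\cF$. This scalar is zero, as both operators kill $\Omega_0$.

The leading term of any closed $\Psi\in\cD^0\fl$ is therefore invariant, hence a multiple of $\Omega_0$. Using Lemma \ref{lem:lead} and iterating gives $\Psi\in\cc\fl\Omega+\Ran Q$.
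\end{proof}

\subsection{Curvature scalars}
A scalar evaluated at a point is not diffeomorphism invariant. In the BRST formalism it becomes invariant when multiplied by the ten ghosts that move the point and rotate the frame,
\[
\Theta=\prod_ac_a\prod_{a<b}\nabla_{[a}c_{b]} .
\]
Classically, such products extend to cocycles of the full theory \cite{BDK,BBH}. The factor $\Theta$ plays the same role as the three ghost insertions on the sphere in string theory.

\begin{corollary}\label{cor:scal}
Let $\cO$ be a Lorentz invariant polynomial in the linearized Weyl tensor and its covariant derivatives. There is a covariant local field $\Theta_\cO$ with $\hs\Theta_\cO=0$, equal to $\Theta\cO$ up to terms of lower degree and terms $O(\lambda)$. For any such fields $\Theta_\cO$ and $\Theta_1$, the ratio
\[
\langle\cO\rangle=\frac{\langle\Omega,\cR(\Theta_\cO(f))\Omega\rangle}{\langle\Omega,\cR(\Theta_1(f))\Omega\rangle}\in\cc\fl,\qquad f\in C_0^\infty(M),\quad \int f=1,
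\]
is well defined and independent of $f$, of the cutoff and of the choice of $\Omega$.
\end{corollary}

\begin{proof}
Let $\cJ$ be the algebra of polynomials in the jets of fields and antifields at one point. It is the symmetric algebra of the complex of linear jets, so its $s_0$-cohomology is the symmetric algebra of the cohomology of that complex. The only linear jets of positive ghost number are those of $c$. Modulo the jets of $Kc$, they are spanned by the ten odd variables $c_a$, $\nabla_{[a}c_{b]}$. Hence $H^{11}(\cJ,s_0)=0$. The same holds for Lorentz invariants, since $\cJ$ is a sum of finite-dimensional representations.

We have $s_0(\Theta\cO)=0$ and $\hs=s_0+\sa_1+O(\lambda)$, where $\sa_1$ lowers the degree. Given an approximate solution of $\hs\Theta_\cO=0$, consider the lowest order in $\lambda$ of the error, and in it the part of highest degree. Since $\hs^2=0$, this part is an invariant $s_0$-cocycle of ghost number $11$. It can therefore be removed by a correction of the same order and degree. Finitely many steps suffice at each order in $\lambda$, and this constructs $\Theta_\cO$.

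By Prop.~\ref{prop:exp} (2), numerator and denominator are distributions in $f$ killed by all Killing fields, so they are constant multiples of $\int f$. At $\lambda=0$ we have $\Theta_1=\Theta$, since ghost number ten requires degree at least ten. By \eqref{eq:czero}, the denominator at $\lambda=0$ is thus a non-zero multiple of the determinant of the data $(X_a,\nabla X_a)$ at a point. This determinant is not zero, because a Killing field is determined by these data. The remaining claims follow from Prop.~\ref{prop:exp} (3).
\end{proof}

The choice of $\Theta_\cO$ is the usual freedom in renormalizing a composite field.

\section{Yang--Mills theory}\label{s:ym}

We consider Yang--Mills theory expanded around the trivial connection, possibly with matter, satisfying (T1)--(T3). It has $\nu$ vector multiplets $(h^\alpha,c^\alpha,\bar c^\alpha)$. We assume that the interaction is power-counting renormalizable, and use the following standard consequence \cite{H08,TT}.

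\begin{itemize}
\item[(T4)] Give dimension $0$ to $c$, and dimension $1$ to $h$, to scalar fields and to derivatives. Give the other fields and the antifields their usual dimensions, all larger than $1$. Then $\hs$ does not increase the dimension of a local field.
\end{itemize}

The \emph{gauge-invariant local fields} are the even local fields $\cO$ of ghost number zero with $\hs\cO=0$. Let $\fA$ be the unital $*$-algebra over $\cc\fl$ generated by the corresponding operators $\cR(\cO(f))$. As usual, the algebras for different slabs and cutoffs are identified by Prop.~\ref{prop:charges}.

\subsection{The ghost insertion}
Let $\Theta=\epsilon\,c^1\cdots c^\nu$, with a constant $\epsilon\neq0$ that makes $\Theta$ Hermitian. Fix $f\in C_0^\infty(N;\rr)$ with $\int f=1$, and set $\hat\Theta=\cR(\Theta(f))$.

\begin{lemma}\label{lem:theta}
One has $[Q,\hat\Theta]=0$. Modulo commutators with $Q$, the operator $\hat\Theta$ is independent of $f$ and commutes with all $J_X$ and with $\fA$.
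\end{lemma}

\begin{proof}
The field $\hs\Theta$ has dimension $0$ and ghost number $\nu+1$, so it vanishes.

Let $\mathcal{E}$ be the finite-dimensional space of covariant local one-forms of dimension at most $1$. It is spanned by $q(c)h^\alpha$ and $q(c)dc^\alpha$, with $q$ a polynomial, and it is acyclic under $s_0$. On $\mathcal{E}$ the ghost number is the degree or one less, so $\sa_1$, which raises the former and lowers the latter, vanishes there. Hence $\hs=s_0+O(\lambda)$ on $\mathcal{E}\fl$, and this complex is acyclic. As $d\Theta\in\mathcal{E}$ is $\hs$-closed, it is $\hs$-exact.

A test function on $N$ with integral zero is the divergence of a compactly supported vector field. So $\Theta(f')$ is $\hs$-exact whenever $\int f'=0$. This proves the independence of $f$, and the claim about $[J_X,\hat\Theta]=\cR(\Theta(Xf))$.

By a partition of unity, $\fA$ is generated by fields whose supports are so small that they are spacelike to some open subset of $N$. Such a field commutes with $\hat\Theta$ if $f$ is supported in that subset. The last claim follows from the Leibniz rule, since $\fA$ commutes with $Q$.
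\end{proof}

\subsection{The state}
By \eqref{eq:czero}, the operator induced by $T_1(\Theta(f))$ on the free cohomology is a non-zero multiple of $\theta^1\cdots\theta^\nu$. We normalize $\epsilon$ so that $\langle\Omega_0,T_1(\Theta(f))\Omega_0\rangle=1$. Then for closed even $\Psi\in\cD^0\fl$,
\begin{equation}\label{eq:norm}
\langle\Psi,\hat\Theta\Psi\rangle=\|\Pi\Psi_0\|^2+O(\lambda),
\end{equation}
where the Fock norm on $\cF$ is positive definite by Prop.~\ref{prop:GW}. All our operators preserve the parity of the number of Dirac particles, so we can take $\Omega$ even. Following \cite{DF}, we call a formal series \emph{positive} if it equals $\bar zz$ for some $z\in\cc\fl$.

\begin{theorem}\label{thm:ym}
The functional
\[
\omega(A)=\frac{\langle\Omega,\hat\Theta A\,\Omega\rangle}{\langle\Omega,\hat\Theta\,\Omega\rangle},\qquad A\in\fA,
\]
is independent of $f$, of the cutoff and of the choice of $\Omega$. It has the following properties:
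\begin{enumerate}
\item $\omega(1)=1$, $\omega(A^*)=\overline{\omega(A)}$, and $\omega(A^*A)$ is positive;
\item $\omega$ vanishes on BRST exact elements;
\item the $n$-point functions of $\omega$ are $\sG$-invariant distributions on $M^n$;
\item at each order $\omega$ is the restriction of a Hadamard functional, and at $\lambda=0$ it is the Euclidean vacuum.
\end{enumerate}
\end{theorem}

\begin{proof}
The denominator is real and equals $1+O(\lambda)$. Independence of the choices and (2) follow from Prop.~\ref{prop:exp} and Lemma \ref{lem:theta}. In particular $\omega$ is defined consistently on all slabs.

By Lemma \ref{lem:theta}, $\hat\Theta$ can be commuted past elements of $\fA$ in the numerator. This gives $\omega(A^*)=\overline{\omega(A)}$ and
\[
\omega(A^*A)=\frac{\langle A\Omega,\hat\Theta A\Omega\rangle}{\langle\Omega,\hat\Theta\Omega\rangle}.
\]
We now argue as in \cite{DF}. The vector $A\Omega$ is closed. Applying Lemma \ref{lem:lead} repeatedly, we find that it is either exact, or equal modulo $\Ran Q$ to $\lambda^k\Psi$ with $\Psi$ closed and $\Pi\Psi_0\neq0$. In the first case $\omega(A^*A)=0$. In the second, \eqref{eq:norm} shows that $\omega(A^*A)$ is a real series $\lambda^{2k}(\|\Pi\Psi_0\|^2+O(\lambda))$, and such a series is a square. This proves (1).

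The $n$-point functions are distributions by (T1) and Lemma \ref{lem:wick}. By Prop.~\ref{prop:exp} (2) and Lemma \ref{lem:theta} we have $\omega([J_X,A])=0$, so they are killed by $\fg$. As $\sG$ is connected, this proves (3).

Finally, each coefficient of $\omega$ is a finite sum of matrix elements between vectors of $\cD$, so it is Hadamard by Lemma \ref{lem:wick}. At $\lambda=0$, Prop.~\ref{prop:free} gives $\omega(A)=(\Omega_0|\Pi A\iota\Omega_0)_{\cF}$, which is the Euclidean vacuum.
\end{proof}

\appendix

\section{Auxiliary results}\label{s:app}

\subsection{Proof of Lemma \ref{lem:wick}}\label{app:wick}
Split each field into its creation and annihilation parts. Then ${:}\phi^{\otimes n}{:}(\tau)$ is a sum of terms with $k$ creators to the left of $l=n-k$ annihilators. Let $\Psi\in\Sym^mS^+$. Applying annihilators at $x_{k+1},\dots,x_n$ evaluates $l$ of the arguments of $\Psi$. The result is a smooth function of these points and of $m-l$ further variables $y$.

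Pair this function with $\tau$ in $x_{k+1},\dots,x_n$. We get a distribution in $(x_1,\dots,x_k,y)$, compactly supported in $x$. Its wavefront set consists of covectors $(\xi_1,\dots,\xi_k,0)$ with $(\xi_1,\dots,\xi_k,0,\dots,0)\in\WF(\tau)$. So the $\xi_i$ do not all lie in the same closed cone.

The creators apply the map $f\mapsto(Gf)^+$ in each of $x_1,\dots,x_k$. Its kernel is $\Lambda$, up to the fibre form and a smooth term of finite rank. By the Hadamard condition and the wavefront set calculus, the result is smooth. It therefore lies in $\Sym^{m-l+k}S^+$ after symmetrization, and it depends continuously on $\Psi$ by the closed graph theorem.

In a matrix element, let the creators in $\cH^+\oplus C^+$ act to the left as annihilators. The creators in $\fz^*$ have smooth coefficients. This shows that the normal ordered kernels are smooth. The product formula of $\cW$ is Wick's theorem, and compatibility with $*$ extends by continuity from smooth $\tau$. \qed

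\subsection{Proof of Lemma \ref{lem:fs}}\label{app:fs}
The field strength and the linearized Weyl tensor are gauge invariant, commute with $\fg$ and solve the stated equations. These equations are conformally invariant, and $M$ is conformal to a slab of the Einstein cylinder. Their solutions correspond bijectively to their electric and magnetic parts on $\Sigma$, which are arbitrary smooth co-closed one-forms, resp.~transverse traceless tensors.

Let $(h_0,h_1)$ be the Cauchy data of an element of $\cH$. Up to non-zero constants, the electric and magnetic parts are
\[
(h_1,\ \mathrm{curl}\,h_0),\qquad\hbox{resp.}\qquad\big((\nabla^*\nabla+2)h_0,\ \mathrm{curl}\,h_1\big),
\]
with the operators of the unit sphere $\bS^3$. One has $\mathrm{curl}^2=\nabla^*\nabla+2$ on co-closed one-forms and $\mathrm{curl}^2=\nabla^*\nabla+3$ on transverse traceless tensors. Hence both maps are isomorphisms on smooth data. \qed

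\subsection{Proof of Lemma \ref{lem:decay}}\label{app:decay}
We first take $n=1$. Let $u_A$ be the components of $u\in\cV(O_B)$ in the orthonormal frame $|\eta|\p_\mu$, which is invariant under $\rho_s$. We claim that there is $\gamma'>0$ such that
\begin{equation}\label{eq:est}
|(\eta\p_\eta)^k\p_x^\beta u_A(\eta,x)|\leq|\eta|^{\gamma'}\|u\|_{k,\beta}\qquad\hbox{for }|\eta|\leq r/4,\ |x|\leq r/8,
\end{equation}
where $\|\cdot\|_{k,\beta}$ are continuous seminorms on $\cV(O_B)$. We also claim that $\gamma'\geq\frac32$ unless $u$ is a scalar field. This region lies in the domain of dependence of the disc $\{\eta=-r/4,\ |x|\leq r/2\}\subset O_B$. We may thus cut off the Cauchy data outside the disc and use energy estimates on $\rr^3$.

For Maxwell and Weyl fields, conformal invariance gives $u_A=|\eta|^2v_A$, resp.~$u_A=|\eta|^3v_A$, where each $v_A$ solves the flat wave equation. Hence $v_A$ is smooth up to $\eta=0$, and \eqref{eq:est} follows.

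For Dirac fields, $u=|\eta|^{3/2}v$, where $v$ solves the flat Dirac equation with real mass $m/|\eta|$. The norms $\|\p_x^\beta v\|_{L^2}$ are conserved.

For scalar fields, put $\eta=-\e^{-\tau}$, so that $\ddot u+3\dot u-\e^{-2\tau}\Delta_xu+m^2u=0$. For small $\epsilon>0$ the energy
\[
E=\int\big(|\dot u|^2+\e^{-2\tau}|\nabla u|^2+m^2|u|^2+\epsilon\,\mathrm{Re}(\bar u\dot u)\big)\,dx
\]
is coercive, and
\[
\dot E=-\int\big((6-\epsilon)|\dot u|^2+(2+\epsilon)\e^{-2\tau}|\nabla u|^2+\epsilon m^2|u|^2+3\epsilon\,\mathrm{Re}(\bar u\dot u)\big)\,dx\leq-2\gamma'E
\]
for some $\gamma'>0$. The same holds for $\p_x^\beta u$. In the last two cases, \eqref{eq:est} follows from Sobolev embedding, using the equation to express higher derivatives in $\eta$.

For large $s$, the map $\rho_s$ sends any given compact subset of $O_B$ into the region of \eqref{eq:est}. Hence $\e^{\gamma's}\rho_s^*$ is equicontinuous. Let $\gamma$ be the smaller of $\frac12$ and the rates $\gamma'$ of the scalar fields. For the other fields, the second estimate of the lemma follows from $\gamma'\geq1+\gamma$. For a scalar field, $\delta_Ru$ is a combination of terms $x_i\p_ju$, and $\rho_s^*x_i=\e^{-s}x_i$ supplies the extra factor.

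Tensor products of equicontinuous families are equicontinuous. Together with the Leibniz rule for $\delta_R$, this gives the lemma for all $n\geq1$. \qed

\end{document}
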